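\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\yes}{\textup{\textsc{Yes}}}
\newcommand{\no}{\textup{\textsc{No}}}

\begin{document}
\title{Tight Hardness of Nontrivial Coarse Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Ligett proved that it is NP-hard to find a coarse correlated equilibrium (CCE) of a succinct game that is better than the worst one. They extended this to $\eps$-CCE for inverse-polynomial $\eps$. We determine the exact limit for every $\eps$. Mixing any CCE with a welfare-maximizing profile gives an $\eps$-CCE of welfare at least $(1-\eps)w^-+\eps\,\OPT$, where $w^-$ is the welfare of the worst CCE. We show that for every $\eps\in[0,1)$ it is NP-hard to beat this bound by any margin. This holds even if a welfare-maximizing profile is given, some pure Nash equilibrium attains $\OPT$, and $w^-/\OPT$ is an arbitrarily small constant. The hard instances are bounded-degree potential games, and they can be either polymatrix games or graphical games with two actions per player.

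For exact equilibria, we show that the problem is NP-complete in polymatrix potential games with two actions and degree three, with an exponential gap between the best and the worst equilibrium. We also give matching algorithms. In polymatrix games of degree $d\ge3$ with a constant number of actions, the fraction of the best equilibrium welfare that an efficiently computable $\eps$-CCE can guarantee is $\Theta(\eps+\sqrt{\eps/d})$, unless $\mathrm{P}=\NP$.
\end{abstract}

\section{Introduction}

Correlated equilibria (CE) and coarse correlated equilibria (CCE) owe much of their place in algorithmic game theory to their tractability. Simple learning rules approach them quickly~\cite{HM}, and in the standard classes of multiplayer games an exact CE can be found in polynomial time~\cite{PR,JLBexact}. These methods give little control over which equilibrium is found. Two equilibria of one game can differ greatly in social welfare, so one would like to know what welfare an efficient method can promise.

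Papadimitriou and Roughgarden~\cite{PR} showed that finding the best CE is NP-hard in many classes of games. Barman and Ligett~\cite{BL} showed that it is NP-hard even to find a CCE that is better than the worst. They also proved, under randomized reductions, that it is hard to find a $\frac{1}{2n^3}$-CCE of an $n$-player game that improves on the worst CCE by a factor of $1+\frac1n$. The parameterized form of that result allows an error of at most $\frac{1}{2n^2}$.

Two questions remain. First, learning dynamics are usually run only to a modest accuracy $\eps$, say one percent. How much welfare can an algorithm buy with that much slack? Second, the reduction of~\cite{BL} makes each utility depend on the total welfare of another game and on how many players choose a special action. Does the hardness persist when the players interact only locally?

\emph{Technical Aside (the trivial guarantee):} Let utilities lie in $[0,1]$. Suppose that a mediator knows a profile $a^*$ of maximum welfare $\OPT$. She can recommend $a^*$ with probability $\eps$ and follow an arbitrary CCE otherwise. No player then gains more than $\eps$ by deviating, and the welfare is at least
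\begin{equation}\label{eq:T}
T(\eps):=(1-\eps)\,w^-+\eps\,\OPT ,
\end{equation}
where $w^-$ is the welfare of the worst CCE. We call an $\eps$-CCE \emph{nontrivial} if its welfare exceeds $T(\eps)$. For $\eps=0$ this is the notion studied in~\cite{BL}.

\paragraph{Results}
Our main result (Theorem~\ref{thm:main}) is that the trivial guarantee is optimal for every $\eps$. Even when $a^*$ is part of the input, it is NP-hard to tell apart two cases:
\begin{itemize}
\item some pure Nash equilibrium has welfare $\OPT$;
\item for all $\eps\in[0,1]$, the best $\eps$-CCE has welfare exactly $T(\eps)$.
\end{itemize}
The welfare of the best $\eps$-CCE always lies between $T(\eps)$ and $\OPT$, so neither case can be made more extreme. For any constant $\delta>0$ we can also arrange that $w^-\le\delta n$ and $\OPT\ge(1-\delta)n$. Hence, given $a^*$, the approximation ratio $\eps$ is achievable and $\eps+\delta$ is not, unless $\mathrm{P}=\NP$. The reduction is deterministic. It produces bounded-degree potential games that are either polymatrix games with a constant number of actions or graphical games with two actions.

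For exact equilibria we obtain hardness in a much smaller class: polymatrix potential games with two actions and degree three (Theorem~\ref{thm:exact}). Neither number can be lowered. In these games it is hard to distinguish a unique CCE of exponentially small welfare from a pure Nash equilibrium of welfare $\Omega(n)$. The same construction handles the egalitarian objective, Pareto efficiency and linear congestion games.

Three algorithms show that the natural further strengthenings are false unless $\mathrm{P}=\NP$.
\begin{itemize}
\item At a fixed degree, the ratio $\eps$ can be beaten. In polymatrix games of degree $d$ with a constant number of actions we achieve $\Omega(\eps+\sqrt{\eps/d})$ (Theorem~\ref{thm:tremble}). This is optimal up to a constant factor, which we do not determine (Theorem~\ref{thm:degree}).
\item The two classes in the main theorem cannot be intersected. In two-action polymatrix games of any degree we achieve the ratio $2\eps$ for $\eps\le\frac14$ (Theorem~\ref{thm:lp}).
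\item The exponential gap for exact equilibria cannot be made infinite. Unless all utilities vanish, we can compute a CE of positive welfare (Theorem~\ref{thm:positive}).
\end{itemize}

\paragraph{Related Work}
The closest work is~\cite{BL}. From it we take the problem and the device of a safe action that defines a bad equilibrium. Similar devices were used for Nash equilibria by Gilboa and Zemel~\cite{GZ} and by Conitzer and Sandholm~\cite{CS}. Anagnostides and Sandholm~\cite{AS} revisit the reduction of~\cite{BL} in connection with smooth games. Inapproximability of the best CCE is also known for extensive-form games~\cite{CMBG} and for sparse CCE of two-player games~\cite{AKS}. Jiang and Leyton-Brown~\cite{JLBopt} identify classes in which an optimal CE or CCE is tractable.

Deligkas, Fearnley and Savani~\cite{DFS} prove that deciding whether a polymatrix game has an $\eps$-\emph{Nash} equilibrium of high welfare is NP-complete throughout the nontrivial range of $\eps$. Such a bound concerns product distributions, whereas we must bound the welfare of every correlated distribution. Liu, Farina and Ozdaglar~\cite{LFO} study the welfare of the best $\eps$-CCE as a function of $\eps$, under the name \emph{exploitability welfare frontier}. They show that it is concave, which also gives the bound~\eqref{eq:T}, and they give algorithms for bounded treewidth. In their terms, we show that it is NP-hard to tell whether the frontier is the constant $\OPT$ or the chord $T$.

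Our proofs use several known techniques. Enforcing consistency along an expander goes back to Papadimitriou and Yannakakis~\cite{PY}. The composition in Lemma~\ref{lem:smallset} is the one used in Moshkovitz's fortification~\cite{Mos}. Theorem~\ref{thm:tremble} uses trembles in the sense of Selten~\cite{Sel}, and Theorem~\ref{thm:lp} uses Trevisan's rounding~\cite{Tre}. Theorem~\ref{thm:positive} modifies the duality argument of~\cite{HS,PR,JLBexact}; see Viossat~\cite{Vio} for a related structural result.

\section{Notation}

A game has $n$ players. Player $p$ has a set $A_p$ of at most $m$ actions and a utility $u_p:A\to[0,1]$, where $A=\prod_pA_p$. The welfare is $w=\sum_pu_p$, and $\OPT=\max_aw(a)$. Functions on $A$ extend to distributions by taking expectations. The regret of $p$ for action $j$ is
\[ R_p^j(a):=u_p(j,a_{-p})-u_p(a). \]

\begin{definition}[Approximate equilibria]
A distribution $x$ on $A$ is an \emph{$\eps$-CCE} if $R_p^j(x)\le\eps$ for all $p$ and $j$. It is an \emph{$\eps$-CE} if $\E_{a\sim x}[u_p(\phi(a_p),a_{-p})-u_p(a)]\le\eps$ for every $p$ and every map $\phi:A_p\to A_p$. A CCE or CE is the case $\eps=0$.
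\end{definition}

Every $\eps$-CE is an $\eps$-CCE. The definition of $\eps$-CE in~\cite{BL} bounds the gain from one swap $i\to j$ at a time. It is implied by ours, and with two actions it coincides with $\eps$-CCE. We write $w^-$ and $w^+$ for the least and the greatest welfare of a CCE, and $F(\eps)$ for the greatest welfare of an $\eps$-CCE. Thus $T(\eps)\le F(\eps)\le\OPT$.

\begin{definition}[Classes of games]
A \emph{graphical game of degree $d$} has an undirected graph on the players with maximum degree at most $d$. Each $u_p$ is given as a table indexed by the actions of $p$ and its neighbors. In a \emph{polymatrix game of degree $d$}, the utilities are instead given in the form
\begin{equation}\label{eq:poly}
u_p(a)=c_p(a_p)+\sum_{q\sim p}c_{pq}(a_p,a_q).
\end{equation}
A game is a \emph{potential game} if there is a function $\Phi$ with $R_p^j(a)=\Phi(j,a_{-p})-\Phi(a)$ for all $p,j,a$.
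\end{definition}

In~\eqref{eq:poly} we may move $\min_kc_{pq}(j,k)$ from $c_{pq}(j,\cdot)$ into $c_p(j)$. Afterwards $c_p(j)=\min_{a_{-p}}u_p(j,a_{-p})$. So we may assume that every term lies in $[0,1]$.

A \emph{spectator} is a player with a single action. Adding spectators does not change the equilibria or the existence of a potential. All input numbers are rational. An algorithm outputs a distribution as an explicit mixture of profiles or of product distributions, so its welfare and regrets can be evaluated in polynomial time.

We use four known results.
\begin{enumerate}
\item[(F1)] In polymatrix and graphical games, an exact CE of polynomial support can be computed in polynomial time~\cite{PR,JLBexact}.
\item[(F2)] Consider 3CNF formulas with three distinct variables in each clause and five occurrences of each variable. For some $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least a $\gamma$ fraction of the clauses~\cite{ALMSS,Fei}.
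\item[(F3)] For every $s>0$ there are a finite alphabet and a degree bound for which the following is NP-hard. Given binary constraints on the edges of a biregular bipartite multigraph, distinguish satisfiable instances from those in which no assignment satisfies more than an $s$ fraction of the constraints. This is parallel repetition~\cite{Raz} applied to (F2); see~\cite{Fei}.
\item[(F4)] For every $\lambda>0$ there is a $D$ such that, for each $N$, one can build in polynomial time a $D$-regular multigraph on $N$ vertices whose walk matrix has norm at most $\lambda$ on the vectors orthogonal to $\mathbf1$~\cite[Chapter~21]{AB}. For $\lambda=\frac12$, at least $\frac14\min\{|S|,N-|S|\}$ edges leave each vertex set $S$.
\end{enumerate}

\section{Hardness Results}

We study the following family of problems.

\begin{definition}[$\NT_\eps$]
For $\eps\in[0,1)$, the problem $\NT_\eps$ is to decide whether a given game satisfies $F(\eps)>T(\eps)$. The problem $\NT=\NT_0$, which asks whether $w^+>w^-$, is that of~\cite{BL}.
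\end{definition}

For the games in this paper, $\NT$ lies in NP. A certificate is a pair of vertices of the CCE polytope with different welfare. Each vertex has support at most $nm+1$ and entries of polynomial bit length.

\begin{theorem}\label{thm:exact}
$\NT$ is NP-complete for polymatrix potential games of degree three with at most two actions per player. Moreover, there is a constant $c>0$ such that the following holds for every fixed $k$. Given such a game and a pure Nash equilibrium that is a worst CCE and has welfare at most $2^{-n^k}$, it is NP-hard to distinguish:
\begin{itemize}
\item[] \yes: some pure Nash equilibrium has welfare at least $cn$;
\item[] \no: the given equilibrium is the only CCE.
\end{itemize}
\end{theorem}

The proof turns a homogeneous linear system into a game whose CCE are exactly the distributions on its $0/1$ solutions. Let $L$ be an integer matrix with $n_0$ columns, and let $Q=L^{\top}L$. Assume that $\sum_q|Q_{pq}|\le6$ for all $p$. For $\eta\in(0,1]$, let $\Gamma(L,\eta)$ be the game with one player for each column, actions $\{0,1\}$, and utilities
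\[ u_p(a)=\frac\eta2-\frac{\eta}{12}\,a_p\,(Qa)_p\ \in[0,\eta]. \]
It is a polymatrix game in which $p\sim q$ when $Q_{pq}\ne0$. Its potential is $-\frac\eta{12}\big(\sum_pQ_{pp}a_p+\sum_{p<q}Q_{pq}a_pa_q\big)$. Let $Z=\{a\in\{0,1\}^{n_0}:La=0\}$.

\begin{lemma}\label{lem:kernel}
In $\Gamma(L,\eta)$, every profile $a$ satisfies
\begin{equation}\label{eq:squares}
\sum_pR_p^0(a)=\frac{\eta}{12}\,\|La\|_2^2 .
\end{equation}
Every $a\in Z$ is a pure Nash equilibrium in which each player receives $\eta/2$. The CCE and the CE are exactly the distributions on $Z$.
\end{lemma}

\begin{proof}
We have $R_p^0(a)=\frac\eta{12}a_p(Qa)_p$, and summing over $p$ gives~\eqref{eq:squares}. If $a\in Z$, then $Qa=0$, so each player receives $\eta/2$. A player who switches to $0$ still receives $\eta/2$. A player who switches to $1$ receives $\frac\eta2-\frac\eta{12}Q_{pp}\le\frac\eta2$. So $a$ is a Nash equilibrium, and every distribution on $Z$ is a CE. Conversely, by~\eqref{eq:squares}, every CCE has $\E\|La\|_2^2\le0$ and is therefore supported on $Z$.
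\end{proof}

Next we construct a hard system of degree three. Its quantitative \no{} case will be needed for approximate equilibria. We write $|a|$ for the number of ones in $a$.

\begin{lemma}\label{lem:system}
There is a constant $C_0\ge1$ for which the following is NP-hard. The input is a matrix $L$ as above and a set $O$ of $N$ of its columns, with $n_0\le C_0N$. The graph of $Q$ has degree at most three, and the columns in $O$ have degree one. The task is to distinguish:
\begin{itemize}
\item[] \yes: some $a\in Z$ has $a_p=1$ for all $p\in O$;
\item[] \no: $|a|\le C_0\|La\|_2^2$ for all $a\in\{0,1\}^{n_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a formula from (F2) with $N$ variables and $5N/3$ clauses. Place the expander of (F4), with $\lambda=\frac12$, on its variables. We first write down the following system in $0/1$ unknowns:
\begin{align*}
&y_v+y_{\neg v}=t_v &&\text{for each variable } v,\\
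&r_{ci}+s_{ci}=y_{\ell_i}\quad(i=1,2,3) &&\text{for each clause } c=\ell_1\vee\ell_2\vee\ell_3,\\
&r_{c1}+r_{c2}=z_c,\qquad z_c+r_{c3}=t_{v(c)} &&\text{for each clause } c,\\
&t_v=t_{v'} &&\text{for each expander edge } vv' \text{ with } v\neq v'.
\end{align*}
Here $v(c)$ is the variable of the first literal of $c$. Each unknown occurs in $O(1)$ equations.

If the formula is satisfiable, there is a solution with every $t_v=1$. Let $y$ record the truth values of the literals. In each clause set $r_{ci}=1$ for exactly one true literal. The equations then determine $s_{ci}$ and $z_c$ in $\{0,1\}$.

Now suppose that every truth assignment falsifies a $\gamma$ fraction of the clauses. Consider $0/1$ values that violate $\kappa$ equations. We claim that only $O(\kappa)$ unknowns equal $1$.

Let $S=\{v:t_v=1\}$. By expansion, $|S|\le4\kappa$ or $N-|S|\le4\kappa$. In the second case, declare $v$ true when $y_v=1$. Suppose that a clause $c$ has $v(c)\in S$, and that its five equations and the equations $y_v+y_{\neg v}=t_v$ of its three variables hold. Then some $r_{ci}=1$, so $y_{\ell_i}=1$, and so $\ell_i$ is true. Hence at most $20\kappa+5\kappa$ clauses are false, which forces $N=O(\kappa)$. In both cases, therefore, $|S|=O(\kappa)$.

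When the relevant equations hold, we have $y_v,y_{\neg v}\le t_v$ and $r_{ci},s_{ci}\le y_{\ell_i}$ and $z_c\le t_{v(c)}$. So every unknown equal to $1$ can be charged to a nearby variable in $S$ or a nearby violated equation. Each of these is charged $O(1)$ times, which proves the claim.

It remains to reduce the degree. Replace an unknown that occurs in $h$ equations by a tree of new unknowns, namely a path on $h$ nodes with one leaf attached to each node. Impose equality along every tree edge, and let each of the $h$ old equations use its own leaf. For $t_v$, use a path on $h+1$ nodes and put the spare leaf into $O$. Let $L$ be the matrix of the new system.

Each new unknown occurs in at most three equations, and it shares an equation with at most three other unknowns. Two unknowns share at most one equation, and all nonzero coefficients are $\pm1$. Hence $Q_{pp}\le3$, $|Q_{pq}|\le1$ for $p\ne q$, and the degree conditions hold. Also $n_0=O(N)$, and the \yes{} case carries over.

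In the \no{} case, let $a$ violate $\kappa\le\|La\|_2^2$ of the new equations. At most $\kappa$ trees are not constant. Give each old unknown the value of a fixed node of its tree. An old equation can fail only if its new version fails or one of its trees is not constant. So $O(\kappa)$ old equations fail, and by the claim $O(\kappa)$ old unknowns equal $1$. The trees have bounded size, so $|a|=O(\kappa)$.
\end{proof}

For $d\ge3$, let $G(d,\eta)$ be the game $\Gamma(L,\eta)$ for this matrix, together with $d-1$ spectators for each $p\in O$. Each spectator of $p$ receives $a_p$. This is a polymatrix potential game of degree $d$ with $n=n_0+(d-1)N$ players.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $G(3,\eta)$ with $\eta=2^{-n^k}/n$. By Lemma~\ref{lem:kernel}, the CCE are the distributions on $Z$, and each $a\in Z$ has welfare $\eta n_0/2+2\sum_{p\in O}a_p$. So the zero profile is a pure Nash equilibrium and a worst CCE, and its welfare is at most $2^{-n^k}$. In the \yes{} case, some pure Nash equilibrium exceeds this welfare by $2N\ge2n/(C_0+2)$. In the \no{} case, $Z=\{0\}$.
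\end{proof}

\noindent{\bf Remark:} Theorem~\ref{thm:exact} holds for CE as well, by Lemma~\ref{lem:kernel}. It also shows that deciding uniqueness of the CE or the CCE is coNP-complete in this class.

Degree three is the threshold. By the ellipsoid method, optimizing welfare over CCE, in either direction, reduces to optimizing a sum of terms that each depend on one player and its neighbors~\cite{JLBopt}. At degree two the graph consists of paths and cycles, and dynamic programming solves this problem.

\medskip
\noindent{\bf Remark:} The same games cover the other objectives considered in~\cite{BL}. In $G(3,1)$, the best value of $\min_pu_p(x)$ over CCE is $\frac12$ in the \yes{} case and $0$ in the \no{} case. So the egalitarian objective is NP-hard to approximate within any factor. In the \yes{} case the zero profile is Pareto dominated by another equilibrium, so finding a Pareto-efficient CCE is NP-hard too.

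\medskip
The construction also applies to \emph{linear congestion games}. Here a strategy is a set of resources, and a resource with coefficient $\alpha\ge0$ costs each of its users $\alpha$ times the number of its users.

\begin{corollary}
It is NP-complete to decide whether a linear congestion game has a CCE of smaller total cost than its worst CCE. This holds even if each player has at most two strategies and each resource is available to at most two players.
\end{corollary}

\begin{proof}
Take $L$ from Lemma~\ref{lem:system}, and give each column a player with strategies $0$ and $1$. For $p<q$ with $Q_{pq}\ne0$, put a new resource with coefficient $1$ into strategy $1$ of $p$. Put it also into strategy $1$ of $q$ if $Q_{pq}=1$, and into strategy $0$ of $q$ if $Q_{pq}=-1$. The cost of each player $p$ is then
\[ a_p\sum_{q\ne p}Q_{pq}a_q+\beta_pa_p+(\text{a term independent of }a_p) \]
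for some integer $\beta_p$. A private resource in one of the two strategies of $p$ changes $\beta_p$ to $Q_{pp}$. The regrets are now proportional to those of $\Gamma(L,1)$, so the CCE are the distributions on $Z$.

Let $M$ exceed the total cost of every profile in the game so far. For each $p$, add a resource with coefficient $M$ to strategy $0$, and add a spectator who uses only this resource. Add a private resource with coefficient $2M$ to strategy $1$. Player $p$ pays an extra $2M$ under either strategy, and its spectator pays $2M-Ma_p$. So the equilibria are unchanged, and the total cost is now uniquely maximized at $a=0$. A cheaper CCE exists exactly when $Z\ne\{0\}$.
\end{proof}

\subsection{Approximate Coarse Correlated Equilibrium}

We now prove the main result. A single reduction serves all values of $\eps$.

\begin{theorem}\label{thm:main}
For every integer $K\ge2$ there are constants $m$ and $d$ for which the following problem is NP-hard. The input is a game, a pure Nash equilibrium $b$ of minimum welfare among all profiles, and a profile $a^*$ of maximum welfare. These satisfy
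\[ w(b)=w^-=\frac{n}{K+1},\qquad w(a^*)=\OPT=\frac{Kn}{K+1}. \]
The task is to distinguish:
\begin{itemize}
\item[] \yes: some pure Nash equilibrium has welfare $\OPT$;
\item[] \no: $F(\eps)=T(\eps)$ for every $\eps\in[0,1]$.
\end{itemize}
The hardness holds in each of two classes:
\begin{itemize}
\item[(a)] polymatrix potential games of degree $d$ with at most $m$ actions per player;
\item[(b)] graphical potential games of degree $d$ with two actions per player.
\end{itemize}
In particular, $\NT_\eps$ is NP-hard in both classes for every $\eps\in[0,1)$.
\end{theorem}

A mediator may let only a few players take part in a constraint system. We therefore need a system in which every subset of the variables, however small, does badly.

Let $\Lambda$ be a finite set of labels. A \emph{constraint system of degree $D$} on $[N]$ is a family of functions $\psi_{pq}:\Lambda^2\to[0,1]$, for $p,q\in[N]$, with three properties:
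\begin{itemize}
\item $\psi_{pq}(\alpha,\beta)=\psi_{qp}(\beta,\alpha)$;
\item $\sum_q\max\psi_{pq}\le1$ for each $p$;
\item for each $p$, at most $D$ of the functions $\psi_{pq}$ are nonzero.
\end{itemize}
For $S\subseteq[N]$ and $\ell:S\to\Lambda$, put $\val(S,\ell)=\sum_{p,q\in S}\psi_{pq}(\ell_p,\ell_q)$, where the sum is over ordered pairs.

\begin{lemma}\label{lem:smallset}
For every $K\ge2$ there are $\Lambda$ and $D$ such that, for constraint systems of degree $D$, it is NP-hard to distinguish:
\begin{itemize}
\item[] \yes: $\val([N],\ell)=N$ for some $\ell$;
\item[] \no: $\val(S,\ell)\le|S|/K$ for all $S$ and $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from (F3) with $s=1/(2K^2)$ and alphabet $\Sigma$. Replace each vertex by as many copies as its degree. Replace each edge by the complete bipartite graph between the two sets of copies, with the same constraint on every new edge. The graph is now $\Delta$-regular for a constant $\Delta$. Its value is unchanged, as one sees by picking a random copy of each vertex.

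Let $[N]$ be the vertex set of this graph and let $P$ be its walk matrix. Let $P_{ij}(\sigma,\tau)$ be $1/\Delta$ times the number of constraints between $i$ and $j$ that are satisfied when $i$ takes the value $\sigma$ and $j$ takes the value $\tau$. Let $X$ be the walk matrix of a $D_1$-regular expander on $[N]$ from (F4), with $\lambda^2\le1/(2K)$.

A label $\alpha\in\Lambda=\Sigma^{D_1}$ of $p$ lists a value $\alpha[i]$ for each expander neighbor $i$ of $p$. Define
\[ \psi_{pq}(\alpha,\beta)=\sum_{i,j}X_{pi}\,P_{ij}(\alpha[i],\beta[j])\,X_{jq}. \]
Then $\psi_{pq}\le(XPX)_{pq}$, and $XPX$ is a stochastic matrix. So this is a constraint system of degree $D_1^2\Delta$. The labels induced by a satisfying assignment achieve equality for all $p,q$, and so they have value $N$.

In the \no{} case, fix $S$ and $\ell$, and extend $\ell$ arbitrarily to $[N]$. Independently for each $i$, draw $p$ with probability $X_{ip}$ and give $i$ the value $\ell_p[i]$. The constraint graph has no loops, so the expected fraction of satisfied constraints is $\val([N],\ell)/N$. Hence
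\[ \val(S,\ell)\le\val([N],\ell)\le \frac{N}{2K^2}, \]
which suffices if $|S|\ge N/(2K)$. For smaller $S$, we use $\|P\|\le1$ and expansion:
\[ \val(S,\ell)\le\mathbf1_S^{\top}XPX\mathbf1_S\le\|X\mathbf1_S\|_2^2\le\frac{|S|^2}{N}+\lambda^2|S|\le\frac{|S|}{K}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with class (a). Take a system from Lemma~\ref{lem:smallset}. Each $p\in[N]$ is a player with actions $\Lambda\cup\{\out,\star\}$ and has $K$ spectators, so $n=(K+1)N$. For a profile $a$, let $S$ be the set of players whose action is a label. For $p\in S$, let
\[ \sigma_p=\sum_{q\in S}\psi_{pq}(a_p,a_q)\in[0,1]. \]
The second and third columns of the following table define the utilities. In the fourth, $W_p$ is the total utility of $p$ and its spectators.
\[
\begin{array}{c|c|c|c|c}
a_p & u_p & \text{each spectator of }p & W_p & R_p^{\out}\\ \hline
\out & 1 & 0 & 1 & 0\\
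\text{a label} & \sigma_p & 1-1/K & K-1+\sigma_p & 1-\sigma_p\\
\star & 0 & 1 & K & 1
\end{array}
\]
This is a polymatrix game of degree at most $D+K$. Its potential is
\[ \Phi(a)=|\{p:a_p=\out\}|+\sum_{p\in S}\psi_{pp}(a_p,a_p)+\sum_{p,q\in S,\ p<q}\psi_{pq}(a_p,a_q). \]

We always have $1\le W_p\le K$. So the all-$\out$ profile $b$ has the minimum welfare $N$, and the all-$\star$ profile $a^*$ has the maximum welfare $KN$. The profile $b$ is a Nash equilibrium, because each $p\in[N]$ receives $1$. Thus $w^-=N$ and $T(\eps)=N+(K-1)\eps N$.

In the \yes{} case, some labeling has $\sigma_p=1$ for every $p$. Each $p\in[N]$ again receives $1$, so this labeling is a pure Nash equilibrium. Its welfare is $KN$.

In the \no{} case, the table shows that $W_p-1-(K-1)R_p^{\out}$ equals $K\sigma_p-1$ for $p\in S$ and equals $0$ for $p\notin S$. Summing over $p$, we find that every profile $a$ satisfies
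\begin{equation}\label{eq:key}
w(a)-N-(K-1)\sum_{p\in[N]}R_p^{\out}(a)=K\,\val(S,a|_S)-|S|\le0 .
\end{equation}
Taking expectations under an $\eps$-CCE $x$ gives $w(x)\le N+(K-1)\eps N=T(\eps)$. Together with $F\ge T$, this proves (a).

For class (b), choose $r$ with $2^{r-1}\ge|\Lambda|+1$. Replace every player, including each spectator, by a team of $r$ players with actions $\{0,1\}$. The bits of the team of $p\in[N]$ decode to $\out$ if the first bit is $0$. Otherwise, a fixed surjection maps the remaining bits to $\Lambda\cup\{\star\}$. The bits of a spectator's team are ignored. Each member of a team receives the utility of the original player at the decoded profile.

The new game is graphical and has bounded degree. A deviation by one member changes only the decoded action of its own team. So $\Phi$ composed with the decoding is a potential, and every encoding of a pure Nash equilibrium is a pure Nash equilibrium. Both $n$ and the welfare are multiplied by $r$. Finally, the regret of the first member of team $p$ for action $0$ equals $R_p^{\out}$ at the decoded profile. Hence~\eqref{eq:key} again yields $F=T$ in the \no{} case.
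\end{proof}

\begin{corollary}\label{cor:ratio}
Fix rational $\eps\in[0,1)$ and $\delta\in(0,1-\eps]$. Consider bounded-degree potential games, either polymatrix or graphical with two actions, given together with a welfare-maximizing profile. An $\eps$-CE of welfare at least $\eps\,\OPT\ge\eps w^+$ can be computed in polynomial time. It is NP-hard to compute an $\eps$-CCE of welfare at least $(\eps+\delta)w^+$.
\end{corollary}

\begin{proof}
For the algorithm, mix $a^*$ with the CE from (F1). For the hardness, apply Theorem~\ref{thm:main} with $K>1/\delta$. In the \yes{} case $w^+=\OPT$. In the \no{} case $F(\eps)\le(\eps+1/K)\OPT<(\eps+\delta)\OPT$. So the welfare of the output reveals the case.
\end{proof}

\noindent{\bf Remark:} Theorem~\ref{thm:main} holds for $\eps$-CE as well, since $(1-\eps)b+\eps a^*$ is an $\eps$-CE. It also implies both hardness theorems for social welfare in~\cite{BL}, the second now under a deterministic reduction. Indeed, for $K=2$ we have $F(0)=2w^-$ in the \yes{} case, and $F(\frac1{2n^3})<(1+\frac1n)w^-$ in the \no{} case.

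\medskip
In Theorem~\ref{thm:main}, the degree and the number of labels grow with $K$. For a prescribed degree and two actions we obtain the following bound, which the next section shows to be tight.

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that the following holds for every $d\ge3$ and $\eps\in(0,1]$. Unless $\mathrm P=\NP$, no polynomial-time algorithm always finds an $\eps$-CCE of welfare at least $C\big(\eps+\sqrt{\eps/d}\big)\,w^+$ in polymatrix potential games of degree $d$ with at most two actions per player.
\end{theorem}

\begin{proof}
Use $G(d,\eta)$, where $\eta$ is a rational number between $\frac12\min\{1,\sqrt{\eps d}\}$ and $\min\{1,\sqrt{\eps d}\}$. In the \yes{} case of Lemma~\ref{lem:system}, $w^+\ge(d-1)N$.

In the \no{} case, let $x$ be an $\eps$-CCE. By~\eqref{eq:squares}, $\E_x\|La\|_2^2\le12n_0\eps/\eta$, and hence $\E_x|a|\le12C_0n_0\eps/\eta$. Since $n_0\le C_0N$,
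\[ w(x)\le\eta n_0+(d-1)\,\E_x|a|\le(d-1)N\left(\frac{C_0\eta}{d-1}+\frac{12C_0^2\eps}{\eta}\right). \]
The last factor is $O(\eps+\sqrt{\eps/d})$. So for a large enough $C$, the welfare of the algorithm's output reveals the case.
\end{proof}

\section{Computing Correlated Equilibria with Matching Welfare Guarantees}

The algorithms in this section are not given a welfare-maximizing profile, and they do not need a potential.

The first one lets each player choose whether to tremble, and pays a bonus of $\eps$ for doing so. A player who refuses the bonus must already have high utility. A player who accepts it sometimes plays the action that its neighbors need. In either case the welfare is large.

\begin{theorem}\label{thm:tremble}
Given a polymatrix game of degree $d\ge1$ with at most $m$ actions per player, and $\eps\in(0,1]$, one can compute in polynomial time an $\eps$-CE of welfare at least
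\[ \max\left\{\frac{\eps}{m^2},\ \frac{1}{9m}\sqrt{\frac\eps d}\right\}\cdot\OPT . \]
\end{theorem}

\begin{proof}
Let $a^*$ maximize welfare; it is used only in the analysis. The terms in~\eqref{eq:poly} are nonnegative and each involves at most two players. So the uniform distribution on $A$ has welfare at least $\OPT/m^2$. Giving it weight $\eps$ and an exact CE weight $1-\eps$ achieves the first bound.

For the second bound, pick a rational $t$ with $\frac14\sqrt{\eps/d}\le t\le\frac12\sqrt{\eps/d}$. We define an auxiliary game in which player $p$ has two actions for each $j\in A_p$. The \emph{firm} version of $j$ plays $j$. The \emph{shaky} version plays $j$ with probability $1-t$ and a uniformly random action with probability $t$, independently of everything else. The payoff of $p$ is the expectation of $u_p$, plus $\eps$ if its action is shaky.

Up to scaling this is a polymatrix game, so by (F1) we can compute an exact CE of it. Let $x$ be the induced distribution on $A$. It is a mixture of polynomially many product distributions.

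We first check that $x$ is an $\eps$-CE. Condition on the recommendation $s$ made to $p$ in the auxiliary game. Let $V_s=\E[u_p(a)\mid s]$ and $U_s(j)=\E[u_p(j,a_{-p})\mid s]$. Deviating to the firm version of $j$ is not profitable, so $U_s(j)\le V_s+\eps$ for every $j$. Given $s$, the realized action $a_p$ is independent of $a_{-p}$. Hence any map $\phi$ gains at most $\max_jU_s(j)-V_s\le\eps$.

Now let $\theta_p$ be the probability that the recommendation to $p$ is shaky. If $s$ is firm, deviating to the shaky version of the same action is not profitable. So $V_s\ge(1-t)V_s+\eps$, that is, $V_s\ge\eps/t$. Therefore
\begin{equation}\label{eq:firm}
w(x)\ge\frac\eps t\sum_p(1-\theta_p).
\end{equation}

Always deviating to the shaky version of $a_p^*$ is not profitable either. This gives
\[ u_p(x)+\eps\theta_p\ge\eps+(1-t)\,\E_x[u_p(a_p^*,a_{-p})], \]
and so $2u_p(x)\ge\E_x[u_p(a_p^*,a_{-p})]$. Each player $q$ plays $a_q^*$ with probability at least $\theta_qt/m$. Put $I_q=\sum_{p\sim q}c_{pq}(a_p^*,a_q^*)$, and note that $I_q\le d$. Summing over $p$, we obtain
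\begin{equation}\label{eq:shaky}
2w(x)\ge\sum_pc_p(a_p^*)+\frac tm\sum_q\theta_qI_q .
\end{equation}
Combining~\eqref{eq:firm} and~\eqref{eq:shaky} yields
\[ \OPT=\Big(\sum_pc_p(a_p^*)+\sum_q\theta_qI_q\Big)+\sum_q(1-\theta_q)I_q\le\Big(\frac{2m}{t}+\frac{dt}{\eps}\Big)w(x)\le9m\sqrt{\frac d\eps}\;w(x). \]
The algorithm returns the better of the two distributions.
\end{proof}

\begin{corollary}
Fix $m\ge2$ and assume $\mathrm P\ne\NP$. In polymatrix games of degree $d\ge3$ with at most $m$ actions per player, the best fraction of $w^+$ that a polynomial-time algorithm can guarantee with an $\eps$-CCE, or with an $\eps$-CE, is $\Theta(\eps+\sqrt{\eps/d})$. The implied constants depend only on $m$.
\end{corollary}

\noindent{\bf Remark:} Some growth of the constants in Theorem~\ref{thm:main}(a) is necessary. Applying Theorem~\ref{thm:tremble} with $\eps=1/K$ to a \no{} instance gives $m^2d\ge K/324$.

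\subsection{Polymatrix Games with Two Actions}

One might hope to prove Theorem~\ref{thm:main} for games that are polymatrix and also have two actions, by letting the degree grow. The next theorem rules this out.

\begin{theorem}\label{thm:lp}
In a polymatrix game of any degree with at most two actions per player, one can compute in polynomial time a product distribution that is a $\frac14$-CE and has welfare at least $w^+/2$. Consequently, for $\eps\le\frac14$ one can compute an $\eps$-CE of welfare at least $2\eps w^+$.
\end{theorem}

\begin{proof}
By duplicating actions, assume that every player has exactly two. Consider distributions $\mu_p$ on $A_p$ for the players, and distributions $\mu_{pq}$ on $A_p\times A_q$ for the edges, where $\mu_{pq}$ has marginals $\mu_p$ and $\mu_q$. The welfare and the regrets are linear functions of these variables. We solve the linear program that maximizes welfare subject to all regrets being at most $0$. The marginals of any CCE are feasible, so the optimum is at least $w^+$.

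Let $z$ be the product distribution with $z_p(i)=\frac14+\frac12\mu_p(i)$. Then $z_p(i)\ge\frac12\mu_p(i)$, and
\[ z_p(i)\,z_q(k)\ge\Big(\tfrac14+\tfrac12\mu_{pq}(i,k)\Big)^2\ge\tfrac12\mu_{pq}(i,k). \]
The terms of~\eqref{eq:poly} are nonnegative, so $w(z)\ge w^+/2$.

Now let $A_p=\{i,j\}$ and $g(a)=u_p(j,a_{-p})-u_p(i,a_{-p})$, so that $R_p^j(z)=z_p(i)\,g(z)$. The function $1-g$ is nonnegative, and it is a sum of functions of single actions. So we can write
\[ 1-g(a)=\gamma_0+\sum_{q\sim p}\gamma_q\,\mathbf1[a_q=k_q] \]
with nonnegative coefficients and suitable actions $k_q$. Put $\nu=\mu_p(i)$. If $\nu=0$, then $R_p^j(z)\le z_p(i)=\frac14$.

Suppose that $\nu>0$. The regret constraint of the linear program reads $\gamma_0\nu+\sum_q\gamma_q\mu_{pq}(i,k_q)\ge\nu$. Since $\mu_{pq}(i,k_q)\le\min\{\nu,\mu_q(k_q)\}$, it implies both
\[ \gamma_0+\sum_q\gamma_q\ge1\qquad\text{and}\qquad\gamma_0+\sum_q\gamma_q\mu_q(k_q)\ge\nu . \]
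Hence $1-g(z)\ge\frac14+\frac\nu2=z_p(i)$, and so $R_p^j(z)\le z_p(i)(1-z_p(i))\le\frac14$.

Thus $z$ is a $\frac14$-CCE. Being a product distribution, it is also a $\frac14$-CE. For the last statement, give $z$ weight $4\eps$ and an exact CE weight $1-4\eps$.
\end{proof}

For $K\ge4$, a \no{} instance of Theorem~\ref{thm:main} has $F(\frac14)<\OPT/2$, while a \yes{} instance has $w^+=\OPT$. So in two-action polymatrix games the two cases can be told apart in polynomial time.

\subsection{Exact Equilibria of Positive Welfare}

Finally, we show that the exponentially small welfare in Theorem~\ref{thm:exact} cannot be replaced by zero. In particular, a nontrivial CCE is easy to find whenever one exists and $w^-=0$.

\begin{theorem}\label{thm:positive}
Given a polymatrix or graphical game of bit length $B$ whose utilities are not all zero, one can compute in polynomial time an exact CE of welfare at least $2^{-\mathrm{poly}(B)}$.
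\end{theorem}

\begin{proof}
Let $\rho(a)$ be the vector with entries $\rho_{pij}(a)=\mathbf1[a_p=i]\,R_p^j(a)$, for each player $p$ and distinct $i,j\in A_p$. A distribution $x$ is a CE exactly when $\rho(x)\le0$. Consider the following system in the variables $y$:
\begin{equation}\label{eq:dual}
y\ge\mathbf1,\qquad y\cdot\rho(a)\ge w(a)\quad\text{for all }a\in A .
\end{equation}

Given any $y\ge\mathbf1$, we can find a violated constraint in polynomial time. Let $z_p$ be the stationary distribution of the continuous-time Markov chain on $A_p$ with rates $y_{pij}$. All rates are positive, so $z_p$ has full support. Let $z=\prod_pz_p$ and $U_p(j)=\E_z[u_p(j,a_{-p})]$. By stationarity,
\[ y\cdot\rho(z)=\sum_p\sum_{i\ne j}z_p(i)\,y_{pij}\,\big(U_p(j)-U_p(i)\big)=0 . \]
On the other hand, $w(z)>0$ because $z$ has full support. Expectations under product distributions can be computed efficiently in these games. So the method of conditional expectations finds a profile $a$ with $y\cdot\rho(a)<w(a)$.

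Thus~\eqref{eq:dual} is infeasible. Run with this oracle, the ellipsoid method~\cite{GLS} produces a set $A'$ of polynomially many profiles whose constraints, together with $y\ge\mathbf1$, are already infeasible. By Farkas' lemma, there is a distribution $x$ on $A'$ with
\[ \rho(x)\le0\qquad\text{and}\qquad w(x)>\mathbf1\cdot\rho(x). \]
If $w(x)=0$, then all utilities vanish on the support of $x$. This gives $\rho(x)\ge0$, which contradicts the second inequality. So $x$ is a CE of positive welfare.

We now maximize welfare over the CE supported on $A'$. This is a linear program of polynomial size with a positive optimum, so its optimum is at least $2^{-\mathrm{poly}(B)}$.
\end{proof}

\end{document}
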